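\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\II}{\mathcal I}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\XX}{\mathfrak X}
\newcommand{\ii}{\mathrm i}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\Rb}{{[\mathrm R]}}
\newcommand{\Nb}{{[\mathrm N]}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ff}[2]{#1^{\underline{#2}}}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
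\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\title{Integral and Hypergeometric Series Formulas\\ for Pure Partition Functions of Multiple $N$-SLE$_\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhan expressed the pure partition functions of multiple $3$-SLE$_\kappa$ through two trivariate hypergeometric series whose coefficients are defined by recursions. We give closed formulas for any number $N$ of curves, every link pattern, and every $\kappa\in(0,8)$.

Each pure partition function is a sum of at most $2^{N-1}$ absolutely convergent Coulomb gas integrals over vertical lines. The coefficients are signed products of $q$-multinomial coefficients, read off from the nesting of the links. No matrix is inverted, and rational $\kappa$ is not exceptional. The formula is holomorphic in the disc $|\kappa-4|<4$. It expands into hypergeometric series with explicit terms, which cover the whole configuration space. For the rainbow pattern it reduces to one series in Jack polynomials.

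For $N=3$ we show that both of Zhan's coefficient arrays are terminating balanced ${}_4F_3(1)$ sums. We also prove his conjectured algebraic formula for the neighbor pattern whenever $4/\kappa$ is a positive integer.
\end{abstract}

\tableofcontents

\section{Introduction}

A system of $N$ Schramm--Loewner evolution (SLE) curves is described by a partition function, that is, a M\"obius covariant solution of $2N$ null-state differential equations \cite{BBK,Dub07}. For $\kappa\in(0,8)$ the dimension of the solution space is the $N$-th Catalan number. Flores and Kleban \cite{FK} proved this under a growth condition, which Chen, Huang, and Wu \cite{CHW} recently removed. The space has a distinguished basis, the pure partition functions $\ZZ_\alpha$, indexed by the link patterns $\alpha$ that record which endpoints are joined.

These functions were constructed by Kyt\"ol\"a and Peltola \cite{KP} for irrational $\kappa$, by Peltola and Wu \cite{PW} for $\kappa\le4$, and by Wu \cite{Wu} for $\kappa\le6$. Feng, Liu, Peltola, and Wu \cite{FLPW} treated all $\kappa\in(0,8)$. They proved positivity and real analyticity in $\kappa$, and they point to complex analyticity as a further goal.

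Explicit formulas are harder to obtain. Coulomb gas integrals \cite{DF,Dub06} solve the equations, but the combinations that give $\ZZ_\alpha$ have to be found. In \cite{FK,FLPW} they come from inverting the meander matrix, which is singular at certain rational $\kappa$. Karrila, Kyt\"ol\"a, and Peltola \cite{KKP19} expanded $\ZZ_\alpha$ in conformal blocks with explicit coefficients when $\kappa$ is irrational. As Peltola \cite{Pel} observes, it is not obvious how to continue the formulas for irrational $\kappa$ explicitly, because zeros and poles must cancel. Flores, Simmons, and Kleban \cite{FSK} found integral formulas for $N\le4$ and for the rainbow pattern with any $N$. Algebraic formulas for all patterns are known at $\kappa=2$ and $\kappa=4$ \cite{KKP20,PW}.

The starting point of this paper is the work of Zhan \cite{Zhan}. For $N=3$ and all $\kappa\in(0,8)$, he wrote $\ZZ_\alpha$ in terms of a power series in the three cross-ratios of the pairs of links. His choice of variables is specific to three curves, and the coefficients are given by recursions and not in closed form. For integer $\beta=4/\kappa$ he conjectured an algebraic formula in the neighbor case, and he verified it by computer for $\beta\le16$.

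Our main result, Theorem~\ref{main}, removes the restriction $N=3$. For every link pattern and every $\kappa\in(0,8)$,
\[
\ZZ_\alpha=\sum_S(-1)^{|S|}\gamma_S\,\II_{m(S)} .
\]
Here $S$ runs over the sets of links of $\alpha$ that contain no outermost link. The coefficient $\gamma_S$ is a product of $q$-multinomial coefficients at $q=e^{\ii\pi\beta}$. The function $\II_m$ is a Coulomb gas integral over vertical lines that pass between the marked points, and it converges absolutely for $\Ree\beta>1/2$. To our knowledge, this is the first closed formula that covers all $N$, $\alpha$, and $\kappa$ together. It shows that $\ZZ_\alpha$ is holomorphic in $|\kappa-4|<4$, and it yields convergent hypergeometric series with explicit terms (Theorems~\ref{series} and~\ref{jack}).

The proof encodes the integrals by polynomials, with one variable for each gap between marked points. A collision of two marked points then acts as a $q$-derivative, and the polynomial belonging to $\ZZ_\alpha$ is an iterated $q$-integral over the links of $\alpha$. Both steps have algebraic precedents. A collision rule of the same form governs the residue formulas of Di Francesco and Zinn-Justin \cite{DFZJ} for the quantum Knizhnik--Zamolodchikov equation. The iterated $q$-integral was suggested by the tree rule of Lascoux and Sch\"utzenberger \cite{LS} for Kazhdan--Lusztig polynomials of Grassmannians.

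We then return to $N=3$. Theorem~\ref{closed} solves both of Zhan's recursions, and Theorem~\ref{conj} proves his conjecture for all $\beta\in\N$. The latter proof evaluates the line integrals by residues, in the spirit of Felder and Veselov \cite{FV}.

Two limitations should be stated. For $N\ge4$ our series are not power series in the pairwise cross-ratios. Also, the general formula does not display the positivity of $\ZZ_\alpha$, which we take from \cite{FLPW}.

\vspace{1em}
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:lines} defines the line integrals, states the main formula, and establishes the analytic facts that it needs. Section~\ref{sec:forest} supplies the algebra and completes the proof. Section~\ref{sec:series} derives the series. Sections~\ref{sec:coeff} and~\ref{sec:integer} treat the coefficients for $N=3$ and the integer values of $\beta$.

\section{Multiple SLE Partition Functions and Line Integrals}\label{sec:lines}

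Let $\kappa\in(0,8)$, $\beta=4/\kappa>1/2$, and $h=\frac{6-\kappa}{2\kappa}$, so that $2h=\frac32\beta-1$. Let $\XX_{2N}=\{x\in\R^{2N}:x_1<\dots<x_{2N}\}$, and let $\LP_N$ be the set of noncrossing pairings of $\{1,\dots,2N\}$. We consider three conditions on a smooth function $\ZZ:\XX_{2N}\to\C$.
\begin{itemize}
\item[(PDE)] For each $i$, \ $\big[\frac\kappa2\pa_i^2+\sum_{j\ne i}\big(\frac2{x_j-x_i}\pa_j-\frac{2h}{(x_j-x_i)^2}\big)\big]\ZZ=0$.
\item[(COV)] $\ZZ(x)=\prod_j\varphi'(x_j)^h\,\ZZ(\varphi(x))$ for each M\"obius map $\varphi$ of the upper half-plane that preserves the order of the $x_j$.
\item[(PLB)] $|\ZZ(x)|\le C\prod_{i<j}\max\{x_j-x_i,(x_j-x_i)^{-1}\}^p$ for some $C,p>0$.
\end{itemize}
A family $(\ZZ_\alpha)$ with $\ZZ_\emptyset=1$ satisfies (ASY) if, for all $\alpha$, $j$, and $\xi\in(x_{j-1},x_{j+2})$,
\begin{equation}\label{ASY}
\lim_{x_j,x_{j+1}\to\xi}(x_{j+1}-x_j)^{2h}\ZZ_\alpha(x)=
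\begin{cases}\ZZ_{\alpha/\{j,j+1\}}(x'),&\{j,j+1\}\in\alpha,\\0,&\text{otherwise.}\end{cases}
\end{equation}
Here $x_0=-\infty$, $x_{2N+1}=\infty$, and $x'$ is $x$ with $x_j,x_{j+1}$ deleted. The pattern $\alpha/\{j,j+1\}$ is $\alpha$ with that link deleted and the remaining points relabeled. We use two known results.

\begin{Proposition}\label{known}
Let $\kappa\in(0,8)$.
\begin{enumerate}
\item[(i)] \textup{(\cite[Part 2, Lemma 1]{FK})} Let $N\ge1$. If $\ZZ$ satisfies \textup{(PDE)}, \textup{(COV)}, and \textup{(PLB)}, and $(x_{j+1}-x_j)^{2h}\ZZ\to0$ as $x_j,x_{j+1}\to\xi$ for every $j$ and $\xi$, then $\ZZ=0$.
\item[(ii)] \textup{(\cite{FLPW})} There is a family of positive functions $\ZZ_\alpha$ satisfying \textup{(PDE)}, \textup{(COV)}, \textup{(PLB)}, and \textup{(ASY)}.
\end{enumerate}
\end{Proposition}

By (i) the family in (ii) is unique. Its members are the \emph{pure partition functions}.

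\subsection{The main formula}

For $z\in\C$, let $\ang z$ equal $z$, $-z$, or $|z|$ according as $\Ree z$ is positive, negative, or zero. Powers of $\ang z$ are principal. Put
\[
V(x)=\prod_{i<j}(x_j-x_i),\qquad K=\frac{\Gamma(\beta)^2}{\Gamma(2\beta-1)} .
\]
Choose real numbers $c_1,\dots,c_N$, not necessarily distinct, that avoid the marked points $x_j$. The variable $w_r=c_r+\ii y_r$ runs over the vertical line through $c_r$. Define
\begin{equation}\label{J}
\Phi=\prod_{r<s}\ang{w_r-w_s}^{2\beta}\prod_{r=1}^N\prod_{j=1}^{2N}\ang{w_r-x_j}^{-\beta},\qquad
J(x;c)=\frac{K^N}{c!}\int_{\R^N}\Phi\,\frac{dy}{(2\pi)^N},
\end{equation}
where $c!$ is the product, over the distinct lines, of the factorial of the number of variables on the line.

We call $(x_a,x_{a+1})$ the \emph{gap} $a$, for $0\le a\le2N$. Let $m=(m_0,\dots,m_{2N})$ be nonnegative integers with sum $N$. In each gap $a$ with $m_a>0$, place one line carrying $m_a$ variables. Denote the resulting integral by $J_m$, and set
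\[
\II_m=V^{\beta/2}J_m .
\]
By Lemma~\ref{move} below, the positions of the lines within their gaps do not matter. We write $e_a$ for the unit vector of gap $a$, and we put $\II_m=1$ when $N=0$.

Let $[n]_q=(q^n-q^{-n})/(q-q^{-1})$ and $[n]_q!=[1]_q\cdots[n]_q$. Write each link of $\alpha\in\LP_N$ as $\ell=\{a_\ell,b_\ell\}$ with $a_\ell<b_\ell$. If some link surrounds $\ell$, the innermost such link is the \emph{parent} of $\ell$, and $\ell$ is its \emph{child}. Let $\alpha^\circ$ be the set of links that have a parent. For $S\subset\alpha^\circ$ and $\ell\in\alpha$, let $S_\ell$ be the set of children of $\ell$ that lie in $S$. Working from the innermost links outwards, define
\begin{equation}\label{data}
n_\ell=1+\sum_{\ell'\in S_\ell}n_{\ell'},\qquad
m(S)=\sum_{\ell\in\alpha\setminus S}n_\ell\,e_{a_\ell},\qquad
\gamma_S=\prod_{\ell\in\alpha}\frac{[n_\ell-1]_q!}{\prod_{\ell'\in S_\ell}[n_{\ell'}]_q!}.
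\end{equation}
The entries of $m(S)$ sum to $N$. Each factor of $\gamma_S$ is a $q$-multinomial coefficient, so $\gamma_S$ is a polynomial in $q+q^{-1}$ with integer coefficients. We evaluate it at $q=e^{\ii\pi\beta}$.

\begin{Theorem}\label{main}
Let $\kappa\in(0,8)$ and $N\ge1$.
\begin{enumerate}
\item[(i)] For every $\alpha\in\LP_N$,
\begin{equation}\label{formula}
\ZZ_\alpha=\sum_{S\subset\alpha^\circ}(-1)^{|S|}\gamma_S\,\II_{m(S)},
\end{equation}
and every integral in this sum converges absolutely.
\item[(ii)] For the rainbow pattern $\alpha=\{\{j,2N+1-j\}:1\le j\le N\}$, we also have $\ZZ_\alpha=\II_{Ne_N}$.
\item[(iii)] For each $\alpha$ and $x$, the function $\kappa\mapsto\ZZ_\alpha(x)$ extends holomorphically to the disc $|\kappa-4|<4$.
\end{enumerate}
\end{Theorem}

We prove this in Section~\ref{sec:forest}.

\begin{Example}
If no two links are nested, then $\ZZ_\alpha=\II_{e_1+e_3+\dots+e_{2N-1}}$. For the pattern $\alpha=\{\{1,2\},\{3,8\},\{4,5\},\{6,7\}\}$,
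\[
\ZZ_\alpha=\II_{e_1+e_3+e_4+e_6}-\II_{e_1+2e_3+e_4}-\II_{e_1+2e_3+e_6}+2\cos(\pi\beta)\,\II_{e_1+3e_3}.
\]
\end{Example}

\subsection{Convergence, differential equations, and covariance}

In the next lemma $\beta$ may be complex.

\begin{Lemma}\label{move}
Let $\Ree\beta>1/2$ and $q=e^{\ii\pi\beta}$.
\begin{enumerate}
\item[(i)] The integral $J(x;c)$ converges absolutely. It is smooth in $x$ and holomorphic in $\beta$.
\item[(ii)] It does not change when a line moves without meeting a marked point or another line.
\item[(iii)] Suppose two adjacent lines in the same gap carry $k$ and $l$ variables. Then $J(x;c)$ equals $\frac{[k+l]_q!}{[k]_q!\,[l]_q!}$ times the integral in which these two lines are merged.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $x$, $c$, and $\beta$ vary in a compact set on which the lines avoid the marked points. Then $|w_r-w_s|\le C(1+|y_r|)(1+|y_s|)$ and $|w_r-x_j|\ge C^{-1}(1+|y_r|)$. Each variable has $N-1$ factors of the first kind and $2N$ of the second, so
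\begin{equation}\label{major}
|\Phi|\le C\prod_r(1+|y_r|)^{-2\Ree\beta}.
\end{equation}
The $x$-derivatives of $\Phi$ obey the same bound. This proves (i).

(ii) Let $R$ be the set of variables on the moving line. The factors that couple two variables of $R$ are invariant under a common translation of these variables. The other factors are holomorphic in each $w_r$, $r\in R$, with bounded logarithmic derivatives. So the derivative of $\Phi$ in the position of the line is $-\ii\frac d{dt}\Phi(y+t\mathbf 1_R)|_{t=0}$. This obeys \eqref{major}, and its integral vanishes because Lebesgue measure is translation invariant.

(iii) Let the distance between the two lines tend to $0$, using (ii) and \eqref{major}. For $w_r$ on the left line and $w_s$ on the right one,
\[
\ang{w_r-w_s}^{2\beta}\to|y_r-y_s|^{2\beta}q^{\sgn(y_s-y_r)} .
\]
Now symmetrize over the $k+l$ variables. For distinct $y$'s, the sum of $\prod q^{\sgn(y_s-y_r)}$ over all ways to put $k$ of them on the left is $\sum q^{kl-2\,\mathrm{inv}}$, summed over shuffles. This is the stated $q$-binomial coefficient.
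\end{proof}

\begin{Lemma}\label{pde}
For $\beta>1/2$, each $\II_m$ satisfies \textup{(PDE)}, \textup{(COV)}, and \textup{(PLB)}.
\end{Lemma}

\begin{proof}
Put $\mu=(N+1)\beta-1$. The function $V^{\beta/2}$ solves (PDE), so (PDE) for $\II_m$ is equivalent to
\[
\mathcal D_iJ_m=0,\qquad \mathcal D_i=\pa_i^2+\beta\sum_{j\ne i}\frac{\pa_i-\pa_j}{x_i-x_j}.
\]
Condition (COV) for $\II_m$ says that $J_m$ is covariant with weight $\mu/2$ in place of $h$. A change of variables and Lemma~\ref{move}(ii) show that $J_m$ is translation invariant and homogeneous of degree $-N\mu$. Suppose $x_1=0$. An order-preserving M\"obius map is then $z\mapsto z/(1-tz)$ with $tx_{2N}<1$, followed by an affine map, and the flow from $0$ to $t$ stays in $\XX_{2N}$. So (COV) follows from
\begin{equation}\label{ward}
\sum_j(x_j^2\pa_j+\mu x_j)J_m=0 .
\end{equation}

We show that both operators send $\Phi$ to a total derivative, as is usual for Coulomb gas integrals \cite{DF,Dub06}. Write $\pa_{w_r}=-\ii\pa_{y_r}$. Whether or not variables share a line,
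\[
\frac{\pa_{w_r}\Phi}\Phi=\sum_{s\ne r}\frac{2\beta}{w_r-w_s}-\sum_j\frac\beta{w_r-x_j},\qquad
\frac{\pa_j\Phi}\Phi=\sum_r\frac\beta{w_r-x_j}.
\]
Put $u_r=(w_r-x_i)^{-1}$. Since $(u_r-u_s)/(w_r-w_s)=-u_ru_s$, we obtain
\begin{equation}\label{exact1}
\mathcal D_i\Phi=\Big(\beta\sum_ru_r^2+\beta^2\Big(\sum_ru_r\Big)^2+\beta^2\sum_r\sum_{j\ne i}\frac{u_r}{w_r-x_j}\Big)\Phi=-\beta\sum_r\pa_{w_r}(u_r\Phi).
\end{equation}
Next, let $T=2\sum_rw_r-\sum_jx_j$. Then
\[
\sum_j(x_j^2\pa_j+\mu x_j)\Phi+\sum_r\pa_{w_r}(w_r^2\Phi)=(1-\beta)T\Phi .
\]
Put $g_r=\prod_j(w_r-x_j)\prod_{s\ne r}(w_r-w_s)^{-2}$. Then $\pa_{w_r}(g_r\Phi)=(1-\beta)(\pa_{w_r}g_r)\Phi$. The number $\pa_{w_r}g_r$ is the residue at $w_r$ of $\prod_j(z-x_j)\prod_s(z-w_s)^{-2}$, and these residues sum to $T$. Hence
\begin{equation}\label{exact2}
\sum_j(x_j^2\pa_j+\mu x_j)\Phi=\sum_r\pa_{w_r}\big((g_r-w_r^2)\Phi\big).
\end{equation}
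For $\beta>2$, the functions differentiated on the right of \eqref{exact1} and \eqref{exact2} are $C^1$ in $y$. They and their first derivatives are $O(\prod_r(1+|y_r|)^{2-2\beta})$, by the count that gave \eqref{major}. So the right sides integrate to zero. This proves $\mathcal D_iJ_m=0$ and \eqref{ward} for $\beta>2$. By holomorphy in $\beta$, they hold for all $\beta>1/2$.

For (PLB), normalize $x_1=0$ and $x_{2N}=1$, and let $\delta$ be the smallest spacing. Place the lines in $[-1,2]$ at distance at least $\delta/2$ from the marked points. Then $|w_r-x_j|\ge\frac\delta4(1+|y_r|)$, and so $|J_m|\le C\delta^{-2N^2\beta}$.
\end{proof}

\subsection{Collision of two marked points}

Regard $q$ as an indeterminate, and introduce commuting variables $L_0,\dots,L_{2N}$, one for each gap. Let $\Lambda_N$ be the free $\Z[q,q^{-1}]$-module with basis
\[
L^{(m)}=\prod_{a=0}^{2N}\frac{L_a^{m_a}}{[m_a]_q!},\qquad \sum_am_a=N .
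\]
For $f\in\Lambda_N$, define $\II(f)$ by replacing each $L^{(m)}$ with $\II_m$ and putting $q=e^{\ii\pi\beta}$ in the coefficients.

For $1\le j\le2N-1$, let $\mathsf D_j$ be the $q$-derivative in $L_j$, which sends $L_j^n$ to $[n]_qL_j^{n-1}$. Let $\pi_j$ be the substitution that fixes $L_a$ for $a<j$, sends $L_j$ and $L_{j+1}$ to $L_{j-1}$, and sends $L_a$ to $L_{a-2}$ for $a>j+1$. Put $\RR_j=\pi_j\mathsf D_j$. If $m_j=0$, then $\RR_jL^{(m)}=0$. Otherwise
\begin{equation}\label{Rj}
\RR_jL^{(m)}=\frac{[m_{j-1}+m_j+m_{j+1}-1]_q!}{[m_{j-1}]_q!\,[m_j-1]_q!\,[m_{j+1}]_q!}\,L^{(m')},
\end{equation}
where $m'$ is $m$ with the three entries $m_{j-1},m_j,m_{j+1}$ replaced by their sum minus one. Thus $\RR_j$ maps $\Lambda_N$ to $\Lambda_{N-1}$.

\begin{Lemma}\label{collide}
For $\beta>1/2$ and $f\in\Lambda_N$,
\[
\lim_{x_j,x_{j+1}\to\xi}(x_{j+1}-x_j)^{2h}\,\II(f)(x)=\II(\RR_jf)(x').
\]
\end{Lemma}

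\begin{proof}
We may take $f=L^{(m)}$. Put $\eps=x_{j+1}-x_j$, and keep the lines outside gap $j$ fixed and away from $\xi$. We have
\begin{equation}\label{pref}
\eps^{2h}V(x)^{\beta/2}\sim\eps^{2\beta-1}V(x')^{\beta/2}\prod_{i\ne j,j+1}|x_i-\xi|^\beta .
\end{equation}
If $m_j=0$, then $J_m$ stays bounded by \eqref{major}, and the limit is $0$ because $2\beta>1$.

Suppose $m_j\ge1$. Place the line of gap $j$ at the midpoint of the gap, and let $w_1$ be one of its variables. By symmetry, we may restrict the integral to the region where $|y_1|\le|y_s|$ for all $w_s$ on this line, provided that we replace $1/m_j!$ by $1/(m_j-1)!$. Put $y_1=\eps t$. Then
\[
\Phi=\eps^{-2\beta}\big(\tfrac14+t^2\big)^{-\beta}\,\Phi'\,\Upsilon,\qquad
\Upsilon=\prod_{i\ne j,j+1}\ang{w_1-x_i}^{-\beta}\prod_{s\ne1}\frac{\ang{w_s-w_1}^{2\beta}}{\ang{w_s-x_j}^\beta\ang{w_s-x_{j+1}}^\beta},
\]
where $\Phi'$ is the integrand for the points $x'$ and the variables $w_2,\dots,w_N$.

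The function $\Upsilon$ is bounded uniformly in $\eps$ on the region of integration. Indeed, for $w_s$ on the same line as $w_1$, the corresponding fraction is $|y_s-y_1|^{2\beta}(\eps^2/4+y_s^2)^{-\beta}\le4^\beta$. For any other $w_s$, it is $O((1+|y_1|)^{2\beta})$. The first product is $O((1+|y_1|)^{-2\beta(N-1)})$, which offsets this growth.

For fixed $t$ and nonzero $y_2,\dots,y_N$, the restriction on $y_1$ eventually holds, and $\Upsilon$ tends to $\prod_{i\ne j,j+1}|x_i-\xi|^{-\beta}$. This cancels the last product in \eqref{pref}. Also $\Phi'$ obeys \eqref{major}, and $\int_\R(\frac14+t^2)^{-\beta}\frac{dt}{2\pi}=1/K$. By dominated convergence, the limit is $V(x')^{\beta/2}J(x';c')$, where the gap of $x'$ containing $\xi$ now holds up to three lines, with $m_{j-1}$, $m_j-1$, and $m_{j+1}$ variables. Merging them by Lemma~\ref{move}(iii) produces the coefficient in \eqref{Rj}.
\end{proof}

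\section{Iterated $q$-Integrals over a Link Pattern}\label{sec:forest}

It remains to find polynomials on which the operators $\RR_j$ reproduce \eqref{ASY}. Define a linear operation on polynomials in $u$ by
\[
\int_z^Lu^{n-1}\,d_qu=\frac{L^n-z^n}{[n]_q},\qquad n\ge1 .
\]
The result vanishes at $z=L$, and its $q$-derivative in $L$ is the integrand evaluated at $L$. For $\alpha\in\LP_N$, define recursively
\begin{equation}\label{falpha}
f_\ell(z)=\int_z^{L_{a_\ell}}\prod_{\ell'\text{ child of }\ell}f_{\ell'}(u)\,d_qu,\qquad
f_\alpha=\prod_{\ell\in\alpha\setminus\alpha^\circ}f_\ell(0).
\end{equation}
Empty products equal $1$.

\begin{Lemma}\label{forest}
\begin{enumerate}
\item[(i)] $f_\alpha=\sum_{S\subset\alpha^\circ}(-1)^{|S|}\gamma_SL^{(m(S))}$. In particular, $f_\alpha\in\Lambda_N$.
\item[(ii)] $\RR_jf_\alpha=f_{\alpha/\{j,j+1\}}$ if $\{j,j+1\}\in\alpha$, and $\RR_jf_\alpha=0$ otherwise.
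\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Expand each $q$-integral into the contributions of its two limits, and let $S$ be the set of links at which the lower limit is chosen. An outermost link has lower limit $0$, so only $S\subset\alpha^\circ$ contributes. By induction from the innermost links, the integrand at $\ell$ is a multiple of $u^{n_\ell-1}$. The term belonging to $S$ is therefore
\[
(-1)^{|S|}\frac{\prod_{\ell\notin S}L_{a_\ell}^{n_\ell}}{\prod_{\ell\in\alpha}[n_\ell]_q}
=(-1)^{|S|}\frac{\prod_{\ell\notin S}[n_\ell]_q!}{\prod_{\ell\in\alpha}[n_\ell]_q}\,L^{(m(S))}
=(-1)^{|S|}\gamma_SL^{(m(S))}.
\]

(ii) If $j$ is a right endpoint, then $L_j$ does not occur in $f_\alpha$, and $\RR_jf_\alpha=0$.

Suppose $j=a_\ell$, and let $p(u)$ be the integrand in the definition of $f_\ell$. The variable $L_j$ occurs in \eqref{falpha} only as the upper limit of $f_\ell$, and $f_\alpha$ depends linearly on $f_\ell$. Moreover, $\mathsf D_jf_\ell(z)=p(L_j)$ does not depend on $z$. Hence
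\[
\mathsf D_jf_\alpha=p(L_j)\,g,
\]
where $g$ is obtained from \eqref{falpha} by replacing $f_\ell$ with $1$.

If $\ell=\{j,j+1\}$, then $p=1$. The polynomial $g$ contains neither $L_j$ nor $L_{j+1}$, and $\pi_jg=f_{\alpha/\ell}$. Otherwise $j+1$ is the left endpoint of a child $\ell'$ of $\ell$. Then $p$ has the factor $f_{\ell'}$, which vanishes at $L_{j+1}$. Since $\pi_j$ identifies $L_j$ with $L_{j+1}$, it kills $p(L_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that $\II(f_\alpha)=\ZZ_\alpha$ by induction on $N$. Both sides equal $1$ for $N=0$. For $N\ge1$, their difference satisfies (PDE), (COV), and (PLB) by Lemma~\ref{pde}. All of its limits in \eqref{ASY} vanish, by Lemma~\ref{collide}, Lemma~\ref{forest}(ii), and the induction hypothesis. So the difference is zero by Proposition~\ref{known}(i). With Lemma~\ref{forest}(i), this proves (i).

We have $\RR_jL^{(Ne_N)}=0$ for $j\ne N$, and $\RR_NL^{(Ne_N)}=L^{((N-1)e_{N-1})}$. The same induction therefore proves (ii).

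Finally, $\gamma_S$ is entire in $\beta$, and $\II_m$ is holomorphic for $\Ree\beta>1/2$. This half-plane corresponds to $|\kappa-4|<4$, which proves (iii).
\end{proof}

\section{Hypergeometric Series for General $N$}\label{sec:series}

We write $(a)_n=a(a+1)\cdots(a+n-1)$.

\subsection{Arbitrary link patterns}

By scaling, we may assume $x_{2N}-x_1\le2$. The vectors $m$ in Theorem~\ref{main} have $m_0=m_{2N}=0$. Fix such an $m$, place each line at the midpoint of its gap, and number the variables so that $c_1\le\dots\le c_N$. Put
\begin{gather*}
d_{rj}=|c_r-x_j|,\qquad \eps_{rj}=\sgn(c_r-x_j),\qquad \rho_{rj}=\frac{1-d_{rj}}{1+d_{rj}},\qquad \tau_{rs}=\frac{c_s-c_r}{2+c_s-c_r},\\
\delta_r=\beta\sum_s\sgn(c_r-c_s)-\frac\beta2\sum_j\eps_{rj}.
\end{gather*}
Then $|\rho_{rj}|<1$, and $0\le\tau_{rs}\le\frac12$ for $r<s$. Consider the following series in $\zeta_1,\dots,\zeta_N$:
\begin{align}
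&\sum_{n\ge0}\frac{(\beta)_n}{n!}\rho_{rj}^n\,\zeta_r^{-\eps_{rj}n}&&\text{for each }r,j,\label{s1}\\
&\sum_{k,l,p\ge0}\frac{(-2\beta)_{k+l+p}}{k!\,l!\,p!}(-\tau_{rs})^{k+l}(1-2\tau_{rs})^p\,\zeta_r^{k+p}\zeta_s^{-l-p}&&\text{for }r<s\text{ with }c_r<c_s,\label{s2}\\
&\sum_{k,l\ge0}\frac{(-\beta)_k(-\beta)_l}{k!\,l!}\,\zeta_r^{k-l}\zeta_s^{l-k}&&\text{for }r<s\text{ with }c_r=c_s.\label{s3}
\end{align}
Multiply all of them term by term, and write the result as $\sum_\nu t_\nu\prod_r\zeta_r^{k_r(\nu)}$. Here $\nu$ lists all the summation indices, $t_\nu$ is the product of the displayed coefficients, and $k_r(\nu)$ is an integer linear form in $\nu$.

\begin{Theorem}\label{series}
For all $\beta>1/2$ and $x\in\XX_{2N}$ with $x_{2N}-x_1\le2$,
\[
\II_m=\frac{2^NV^{\beta/2}\prod_{r<s}(2+c_s-c_r)^{2\beta}}{\prod_am_a!\,\prod_{r,j}(1+d_{rj})^\beta}
\sum_\nu t_\nu\prod_{r=1}^N\frac{\Gamma(\beta)^2}{\Gamma(\beta+\delta_r+k_r(\nu))\,\Gamma(\beta-\delta_r-k_r(\nu))},
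\]
and the series converges absolutely. Together with \eqref{formula}, this expresses every $\ZZ_\alpha$ as a finite sum of hypergeometric series.
\end{Theorem}

\begin{proof}
Put $y_r=\tan(\phi_r/2)$ with $|\phi_r|<\pi$, and let $\zeta_r=e^{\ii\phi_r}$ and $\chi_r=2\cos(\phi_r/2)$. Then $dy_r=2\chi_r^{-2}d\phi_r$, and
\begin{align*}
\ang{w_r-x_j}&=\frac{1+d_{rj}}{\chi_r}\,e^{\ii\eps_{rj}\phi_r/2}\,(1-\rho_{rj}\zeta_r^{-\eps_{rj}}),\\
\ang{w_s-w_r}&=\frac{2+c_s-c_r}{\chi_r\chi_s}\,e^{\ii(\phi_s-\phi_r)/2}\big(1+\tau_{rs}\zeta_r+\tau_{rs}\zeta_s^{-1}-(1-2\tau_{rs})\zeta_r\zeta_s^{-1}\big)&&\text{if }c_r<c_s,\\
\ang{w_s-w_r}&=\frac2{\chi_r\chi_s}\,|1-\zeta_r\zeta_s^{-1}|&&\text{if }c_r=c_s.
\end{align*}
The first two identities may be raised to powers factor by factor, because no factor vanishes and all arguments are $0$ at $\phi=0$. The powers of the last factors that occur in $\Phi$ are exactly \eqref{s1}--\eqref{s3}.

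These series converge absolutely on the torus. For \eqref{s1} this is because $|\rho_{rj}|<1$. For the other two it is because $\sum_n|(-a)_n|/n!<\infty$ when $a>0$, and $\tau_{rs}+\tau_{rs}+(1-2\tau_{rs})=1$. Thus $\sum_\nu|t_\nu|<\infty$.

The remaining factors that depend on $\phi_r$ multiply to $\chi_r^{2\beta-2}e^{\ii\delta_r\phi_r}$. We integrate term by term, using Cauchy's beta integral \cite[\S5.12]{DLMF}:
\[
K\int_{-\pi}^\pi\Big(2\cos\frac\phi2\Big)^{2\beta-2}e^{\ii k\phi}\frac{d\phi}{2\pi}=\frac{\Gamma(\beta)^2}{\Gamma(\beta+k)\Gamma(\beta-k)},\qquad k\in\R .
\]
The left side has modulus at most $1$, its value at $k=0$. Hence the resulting series converges absolutely.
\end{proof}

\subsection{The rainbow case: Jack polynomials}

Let $C_\lambda$ be the Jack polynomials in $N$ variables with Jack parameter $1/\beta$, normalized by $\sum_{|\lambda|=k}C_\lambda(z)=(z_1+\dots+z_N)^k$. With $\mathbf 1=(1,\dots,1)$, put
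\[
{}_1F_0(a;u,z)=\sum_\lambda\prod_{j=1}^N(a-(j-1)\beta)_{\lambda_j}\,\frac{C_\lambda(u)C_\lambda(z)}{|\lambda|!\,C_\lambda(\mathbf 1)} .
\]
For the rainbow pattern, write $x=(u_1,\dots,u_N,v_1,\dots,v_N)$. After a translation we may assume $\max_j|u_j|<\min_jv_j$.

\begin{Theorem}\label{jack}
Let $\kappa\in(0,8)$ and $\mu=(N+1)\beta-1$. For the rainbow pattern $\alpha$ and $x$ as above,
\[
\ZZ_\alpha(x)=\prod_{j=1}^N\frac{\Gamma(\beta)\Gamma((j+1)\beta-1)}{\Gamma(2\beta-1)\Gamma(j\beta)}\cdot V(x)^{\beta/2}\prod_{j=1}^Nv_j^{-\mu}\cdot{}_1F_0(\mu;u,1/v),
\]
and the series converges absolutely.
\end{Theorem}

\begin{proof}
Let $\omega(s)=\prod_{i<j}|s_i-s_j|^{2\beta}$, and let $\BB(z,s)=\sum_\lambda C_\lambda(z)C_\lambda(s)/(|\lambda|!\,C_\lambda(\mathbf 1))$ be the Bessel function of type $A$. It satisfies $\BB(z+t\mathbf 1,s)=e^{t\sum s_j}\BB(z,s)$. We use three known facts.
\begin{enumerate}
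\item[(a)] For $s\in\R_+^N$, $|\BB(z,s)|\le\exp(\max_j\Ree z_j\cdot\sum_js_j)$. The transform $f\mapsto\int f(s)\BB(-\ii y,s)\omega(s)ds$ is a constant multiple of an isometry on the symmetric functions in $L^2(\R^N,\omega)$ \cite{dJ}.
\item[(b)] For $a>(N-1)\beta$ and $\max_j|u_j|<\min_j\Ree z_j$,
\[
\int_{\R_+^N}\BB(-z,s)\BB(u,s)\prod_js_j^{a-(N-1)\beta-1}\omega(s)\,ds=\mathrm{const}\cdot\prod_jz_j^{-a}\,{}_1F_0(a;u,1/z),
\]
with an absolutely convergent series and a positive constant depending only on $a,N,\beta$. This is Macdonald's Laplace transform formula for $C_\lambda$, summed over $\lambda$; see \cite{BR}.
\item[(c)] ${}_1F_0(N\beta;u,z)=\prod_{i,j}(1-u_iz_j)^{-\beta}$, the Cauchy identity \cite{Sta}.
\end{enumerate}
In $J_{Ne_N}$, take the line at $c$ with $\max|u_j|<c<\min v_j$. By (b) and (c), the product $\prod_{r,j}(w_r-u_j)^{-\beta}$ is, as a function of $y$, a constant times the transform of
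\[
f_1(s)=\mathbf 1_{\R_+^N}(s)\,e^{-c\sum s_j}\BB(u,s)\prod_js_j^{\beta-1}.
\]
Apply the same argument to $v_j-w_r=(R-w_r)-(R-v_j)$, where $R=\max v_j$. It shows that $\prod_{r,j}(v_j-w_r)^{-\beta}$ is a constant times the complex conjugate of the transform of
\[
f_2(s)=\mathbf 1_{\R_+^N}(s)\,e^{c\sum s_j}\BB(-v,s)\prod_js_j^{\beta-1}.
\]
Both functions lie in $L^2(\omega)$, by (a) and because $2\beta-2>-1$. The remaining factor of $\Phi$ is $\omega(y)$. So by (a), and then by (b) with $a=\mu$,
\[
J_{Ne_N}=\mathrm{const}\cdot\int f_1f_2\,\omega=\mathrm{const}\cdot\prod_jv_j^{-\mu}\,{}_1F_0(\mu;u,1/v).
\]
To find the last constant, let $u\to0$ and $v\to\mathbf 1$ with $c=\frac12$. The Cauchy form of Selberg's integral \cite{FW} gives
\[
\frac1{N!}\int_{\R^N}\prod_r\big(\tfrac14+y_r^2\big)^{-N\beta}\omega(y)\frac{dy}{(2\pi)^N}=\prod_{j=1}^N\frac{\Gamma((j+1)\beta-1)}{\Gamma(j\beta)\Gamma(\beta)} .
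\]
Multiply by $K^N$ and apply Theorem~\ref{main}(ii).
\end{proof}

\section{The Trivariate Coefficient Arrays}\label{sec:coeff}

Let $N=3$. Up to rotation there are two link patterns: the rainbow pattern, marked $\Rb$, and the neighbor pattern $\{\{1,2\},\{3,4\},\{5,6\}\}$, marked $\Nb$. Let $r_j\in(0,1)$ be the cross-ratio of the two links other than the $j$-th, and put $\sigma=r_1r_2r_3$. Zhan \cite[Corollaries 5.4 and 6.14]{Zhan} proved that, for each type,
\begin{equation}\label{normal}
\ZZ_\alpha=c\prod_{\ell\in\alpha}(x_{b_\ell}-x_{a_\ell})^{-2h}\,\sigma^{\beta/2}F(r_1,r_2,r_3),\qquad
\frac{c^\Rb}{c^\Nb}=\frac{\Gamma(2\beta)^2}{\Gamma(\beta)\Gamma(3\beta)} .
\end{equation}
Here $F$ is symmetric, analytic on $[0,1)^3$, and continuous on $[0,1]^3$. In particular (PLB) holds, so these are the functions of Proposition~\ref{known}. Near the origin, $F=\sum_\n A_\n r^\n$, where $\n=(n_1,n_2,n_3)$.

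We recall what we need about the arrays from \cite[Lemma 3.1 and Theorems 3.2 and 3.9]{Zhan}. They are defined for all $\beta>0$, by a recursion that is continuous in $\beta$. On a face,
\begin{equation}\label{face}
A^\Rb_{(a,0,b)}=\frac{(\beta)_a(\beta)_b(1-\beta)_{a+b}}{a!\,b!\,(3\beta)_{a+b}},\qquad
A^\Nb_{(a,0,b)}=\frac{(\beta)_a(\beta)_b(1-2\beta)_{|a-b|}}{a!\,b!\,(2\beta)_{|a-b|}} .
\end{equation}
Put $s=n_1+n_2+n_3$ and $M_j=s-2n_j+\theta$, where $\theta=1-\beta$ in the rainbow case and $\theta=2\beta$ in the neighbor case. With $e_1,e_2,e_3$ now the unit vectors of $\Z^3$,
\begin{align}
(n_1+1)(M_1-1)A^\Rb_{\n+e_1}-(n_2+1)(M_2-1)A^\Rb_{\n+e_2}&=-(n_1-n_2)M_3A^\Rb_\n,\label{recR}\\
(n_1+1)M_2A^\Nb_{\n+e_1}-(n_2+1)M_1A^\Nb_{\n+e_2}&=(n_1-n_2)(s+1)A^\Nb_\n.\label{recN}
\end{align}

Let $\ff nk=n(n-1)\cdots(n-k+1)$ and $\Pi_k=\ff{n_1}k\,\ff{n_2}k\,\ff{n_3}k$. For any $\theta$, define
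\begin{equation}\label{G}
G_\n(\theta)=\sum_{k=0}^{\min n_j}b_k\,\Pi_k\,(\theta)_{s-2k},\qquad b_k=\frac{(-4)^k(\beta+\frac12-\theta)_k}{k!\,(\beta)_k}.
\end{equation}
For $\theta\notin\Z$, this is the terminating balanced series
\[
G_\n(\theta)=(\theta)_s\;{}_4F_3\left(\genfrac{}{}{0pt}{}{-n_1,\ -n_2,\ -n_3,\ \beta+\frac12-\theta}{\beta,\ \frac{1-\theta-s}2,\ \frac{2-\theta-s}2};1\right).
\]

\begin{Theorem}\label{closed}
For all $\beta>0$ and all $\n$,
\[
A^\Rb_\n=\frac{G_\n(1-\beta)}{(3\beta)_s}\prod_{j=1}^3\frac{(\beta)_{n_j}}{n_j!},\qquad
A^\Nb_\n=(-1)^s\,G_\n(2\beta)\prod_{j=1}^3\frac{(\beta)_{n_j}\,\Gamma(2\beta)}{n_j!\,\Gamma(2\beta+s-2n_j)} .
\]
\end{Theorem}

\begin{proof}
By continuity we may take $\beta$ irrational. Then \eqref{recR} and \eqref{recN} determine the arrays from \eqref{face} by induction on $n_2$. For $n_2=0$, only the term $k=0$ occurs in \eqref{G}, and the proposed formulas agree with \eqref{face}. In the neighbor case this uses $\Gamma(2\beta)/\Gamma(2\beta-d)=(-1)^d(1-2\beta)_d$.

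Put $\eta=2\beta+1-\theta$, which is $3\beta$ in the rainbow case and $1$ in the neighbor case. When $n_1$ increases by one, the factor in front of $G_\n$ is multiplied by $\frac{n_1+\beta}{n_1+1}\cdot\frac1{s+3\beta}$ in the first formula and by $-\frac{n_1+\beta}{n_1+1}\cdot\frac{M_1-1}{M_2M_3}$ in the second. So both recursions become
\begin{equation}\label{contig}
(n_1+\beta)(M_1-1)G_{\n+e_1}-(n_2+\beta)(M_2-1)G_{\n+e_2}=-(n_1-n_2)(s+\eta)M_3G_\n .
\end{equation}
This is clear for $n_1=n_2$, so assume $n_1\ne n_2$. Let
\[
\varphi(z)=(z+1)(z+\beta)(s+\theta-1-2z)=-2z^3+(s-\eta-2)z^2+\cdots,
\]
and let $\psi_k$ be the quadratic polynomial $(\varphi(z)-\varphi(k-1))/(z-k+1)$. For $j=1,2$,
\[
(n_j+\beta)(M_j-1)\ff{(n_j+1)}k=\psi_k(n_j)\,\ff{n_j}k+\varphi(k-1)\,\ff{n_j}{k-1},
\]
where the last term is absent for $k=0$ because $\varphi(-1)=0$. Also $\psi_k(n_1)-\psi_k(n_2)=(n_1-n_2)(2n_3-s-2k-\eta)$. Hence the left side of \eqref{contig}, divided by $n_1-n_2$, is
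\[
\sum_kb_k(\theta)_{s+1-2k}\Big[(2n_3-s-2k-\eta)\Pi_k-\varphi(k-1)(n_3-k+1)\Pi_{k-1}\Big].
\]
Shift the index in the second part, and use
\[
b_{k+1}(\theta)_{s-1-2k}\,\varphi(k)=-2(2k+\eta-\theta)\,b_k(\theta)_{s-2k}.
\]
The coefficient of $b_k\Pi_k(\theta)_{s-2k}$ becomes
\[
(s+\theta-2k)(2n_3-s-2k-\eta)+2(2k+\eta-\theta)(n_3-k)=-(s+\eta)(s+\theta-2n_3).
\]
This does not depend on $k$, and \eqref{contig} follows.
\end{proof}

\section{Integer Values of $\beta$ in the Neighbor Case}\label{sec:integer}

Let $\beta\in\N$ and $t_j=1-r_j$. The polynomial
\[
\Delta=(1-r_1r_2-r_2r_3-r_3r_1)^2-4\sigma(r_1+r_2+r_3-2)
\]
is positive on $[0,1)^3$ and equals $(t_1t_2)^2$ at $r_3=1$ \cite[Section 5.3]{Zhan}.

We recall \cite[Construction 7.2]{Zhan}. Given functions $f_\pm$ on $\Z$, let $\mathcal H_j$ act on arrays, extended by zero to $\Z^3$, by
\[
(\mathcal H_jA)_\n=f_+(n_j+1)A_{\n+e_j}-(f_+(n_j)+f_-(n_j))A_\n+f_-(n_j-1)A_{\n-e_j}.
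\]
The array $A^\Rb$ satisfies $\mathcal H_1A=\mathcal H_2A=\mathcal H_3A$ with $f_+(n)=n(n-1+2\beta)$ and $f_-(n)=(n+\beta)(n+1-\beta)$ \cite[Theorem 3.2]{Zhan}. Zhan constructs an array $E$, supported in $\{0,\dots,\beta-1\}^3$, that satisfies the same equations with
\[
\tilde f_+(n)=n(n+1-2\beta),\qquad\tilde f_-(n)=(n+1-\beta)(n+2-3\beta)
\]
in place of $f_\pm$. It has $E_{(0,0,0)}=1$ and $E_{(n,0,0)}=0$ for $n\ge1$. Since $\tilde f_+(n)\ne0$ for $1\le n\le\beta-1$, these properties determine $E$, by induction on $n_2$ and then on $n_3$.

Put $E(r)=\sum_\n E_\n r^\n$ and $E^{(3)}(r)=(r_1r_2)^{3\beta-2}E(1/r_1,1/r_2,r_3)$, and define $E^{(1)}$ and $E^{(2)}$ symmetrically. Let
\[
Q=E-E^{(1)}-E^{(2)}-E^{(3)} .
\]
Let $P$ be the Taylor series of $Q/\sqrt\Delta$ at the origin with all monomials divisible by $\sigma^{2\beta-1}$ deleted. The following is \cite[Conjecture 7.3]{Zhan}.

\begin{Theorem}\label{conj}
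For every $\beta\in\N$, the series $P$ is a polynomial, and
\[
F^\Nb=\frac{P\sqrt\Delta-Q}{C_\beta\,\sigma^{2\beta-1}},\qquad
C_\beta=\frac{4\,(3\beta-2)!\,(4\beta-3)!\,((\beta-1)!)^3}{((2\beta-1)!)^2((2\beta-2)!)^3}.
\]
\end{Theorem}

We first prove two lemmas. Let $\mathcal C$ be the set of $\n\in\Z^3$ in which each entry is at most the sum of the other two. It is closed under addition, and its elements have nonnegative entries.

\begin{Lemma}\label{E}
Let $A_*=A^\Rb_{(\beta-1,\beta-1,\beta-1)}$. Then $F^\Rb$ is a polynomial, and
\[
\sigma^{\beta-1}F^\Rb(1/r_1,1/r_2,1/r_3)=A_*E(r),\qquad c^\Rb A_*C_\beta=2c^\Nb .
\]
The Taylor series of $Q$, $\Delta^{-1/2}$, and $\sigma^{2\beta-1}F^\Nb$ have all their exponents in $\mathcal C$.
\end{Lemma}

\begin{proof}
Put $b=\beta-1$. We have $(1-\beta)_n=0$ for $n>b$. So Theorem~\ref{closed} shows that $A^\Rb_\n=0$ unless $s-2n_j\le b$ for all $j$, that is, unless $(b,b,b)-\n\in\mathcal C$. For $\n=(b,b,b)$ only the term $k=b$ survives, and the duplication formula gives
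\[
A_*=\frac{4^b\,(\beta)_b^2\,(2\beta-\frac12)_b}{(3\beta)_{3b}}=\frac{((2\beta-2)!)^3\,(3\beta-1)!}{2\,((\beta-1)!)^2(4\beta-3)!\,(3\beta-2)!}.
\]
With \eqref{normal}, this gives $c^\Rb A_*C_\beta=2c^\Nb$.

The array $\n\mapsto A^\Rb_{(b,b,b)-\n}/A_*$ is supported in $\mathcal C\cap\{0,\dots,b\}^3$, so it vanishes at $(n,0,0)$ for $n\ge1$. It satisfies the equations of $E$ because $f_\pm(b-n)=\tilde f_\mp(n)$. Hence it equals $E$.

The map $\n\mapsto(3\beta-2-n_1,3\beta-2-n_2,n_3)$ sends $\mathcal C\cap\{0,\dots,b\}^3$ into $\mathcal C$, so the exponents of $Q$ lie in $\mathcal C$. Those of $\Delta$ lie in $\mathcal C$ by inspection, and hence so do those of $\Delta^{-1/2}$. Finally, by Theorem~\ref{closed}, $A^\Nb_\n=0$ unless $s-2n_j\ge1-2\beta$ for all $j$. This is the assertion about $\sigma^{2\beta-1}F^\Nb$.
\end{proof}

Consider the rational function $\Omega=\prod_{k<l}(w_k-w_l)^{2\beta}\prod_{k,j}(w_k-x_j)^{-\beta}$, which is symmetric in $w_1,w_2,w_3$. Define a linear map $\Res$ on cubic forms in commuting symbols $z_1,\dots,z_6$ by letting $\Res[z_iz_jz_k]$ be the iterated residue of $\Omega$ at $(x_i,x_j,x_k)$. A permutation of the $x_j$ acts on these residues by the same permutation of the $z_j$. We write $z_{ijk}$ for $z_iz_jz_k$.

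\begin{Lemma}\label{res}
For every cubic form $g$, $V^{2\beta-1}\Res[g]$ is a polynomial in $x$. Moreover,
\[
J_{3e_3}=K^3\Res[z_{123}],\qquad
J_{e_1+e_3+e_5}=-\tfrac12(-1)^\beta K^3\Res[g_0+g_1],
\]
where $g_0=z_{135}+z_{235}+z_{145}+z_{136}$ and $g_1=z_1z_2(z_5+z_6)$.
\end{Lemma}

\begin{proof}
The map $\Res$ kills multiples of $z_i^2$. Indeed, the numerator of $\Omega$ vanishes to order $2\beta$ at $w_1=w_2=x_i$, while the residue involves only its Taylor terms of degree at most $2\beta-2$ in these two variables. It also kills multiples of $z_1+\dots+z_6$, because $\Omega=O(w_k^{-2})$ at infinity. Write $\equiv$ for congruence modulo these multiples.

Each residue is a polynomial divided by a power of $V$. As $\eps=|x_i-x_j|\to0$, compute it with circles of radius $\eps/3$ around these two points. If $k\le2$ variables lie on these circles, the residue is $O(\eps^{k+\beta k(k-1)-2\beta k})$, which is $O(\eps^{1-2\beta})$. This proves the first claim.

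We have $\Phi=\pm\Omega$. There is one factor $(-1)^\beta$ for each pair of a variable and a marked point to its right, and one for each pair of variables on the same line. Closing the lines to the left gives
\begin{align*}
J_{3e_3}&=\tfrac16K^3\Res[(z_1+z_2+z_3)^3]=K^3\Res[z_{123}],\\
J_{e_1+e_3+e_5}&=(-1)^\beta K^3\Res[z_1(z_1+z_2+z_3)(z_1+\dots+z_5)]=-(-1)^\beta K^3\Res[z_{126}+z_{136}].
\end{align*}
It remains to check that $2(z_{126}+z_{136})\equiv g_0+g_1$. Since $6z_{ijk}\equiv(z_i+z_j+z_k)^3$, the monomials of two complementary triples have sum $\equiv0$. Also
\[
z_5\sum_{i<j\le4}z_iz_j\equiv\tfrac12z_5(z_5+z_6)^2\equiv0 .
\]
Therefore $2(z_{126}+z_{136})-g_0-g_1\equiv z_{126}+z_{345}+z_{136}+z_{245}\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conj}]
Put $(u_1,v_1,u_2,v_2,u_3,v_3)=(x_1,\dots,x_6)$. For $\{j,k,l\}=\{1,2,3\}$, define the rational functions
\[
r_l=\frac{(u_j-v_k)(v_j-u_k)}{(u_j-u_k)(v_j-v_k)},\qquad U=\prod_j(v_j-u_j),\qquad D=\prod_{j<k}(u_j-u_k)(v_j-v_k).
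\]
On $\XX_6$, the $r_l$ are the cross-ratios of the neighbor pattern. We have
\[
V=U\sigma D^2,\qquad t_1t_2t_3=U^2/D,\qquad\prod_{j\ne k}(v_k-u_j)=-\sigma D .
\]
Set $W=(\sigma U)^{2\beta-1}D^\beta=V^{2\beta-1}D^{2-3\beta}$. Let $\iota_j$ exchange $u_j$ and $v_j$. Then
\begin{equation}\label{iota}
r\circ\iota_3=(1/r_1,1/r_2,r_3),\qquad W\circ\iota_3=-(r_1r_2)^{2-3\beta}W,
\end{equation}
and similarly for $\iota_1$ and $\iota_2$. The product $\iota=\iota_1\iota_2\iota_3$ fixes $r$ and changes the sign of $W$.

\emph{Step 1: identification of $Q$.} Suppose for the moment that $u_1<u_2<u_3<v_3<v_2<v_1$. The links $\{u_j,v_j\}$ then form a rainbow with cross-ratios $1/r_l$. By Theorem~\ref{main}(ii), Lemma~\ref{res}, and \eqref{normal}, $K^3$ times the residue of $\Omega$ at $(u_1,u_2,u_3)$ equals
\[
c^\Rb\,U^{1-2\beta}\prod_{j\ne k}(v_k-u_j)^{-\beta}\,F^\Rb(1/r_1,1/r_2,1/r_3).
\]
Both expressions are rational, so they agree for all $u,v$. By Lemma~\ref{E}, this says that $K^3W\Res[z_{135}]=(-1)^\beta c^\Rb A_*E$. Applying $\iota_3$ and \eqref{iota} gives $K^3W\Res[z_{136}]=-(-1)^\beta c^\Rb A_*E^{(3)}$, and likewise for $\iota_1$ and $\iota_2$. Adding the four identities, we get
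\[
K^3W\Res[g_0]=(-1)^\beta c^\Rb A_*Q .
\]
On $\XX_6$, Theorem~\ref{main}(i) and \eqref{normal} give $c^\Nb\sigma^{2\beta-1}F^\Nb=WJ_{e_1+e_3+e_5}$. By Lemmas~\ref{E} and~\ref{res},
\begin{equation}\label{Psi}
C_\beta\,\sigma^{2\beta-1}F^\Nb+Q=\Psi,\qquad\Psi=\mathrm{const}\cdot W\Res[g_1].
\end{equation}
The form $g_1$ is invariant under each $\iota_j$, so
\begin{equation}\label{Psisym}
\Psi\circ\iota=-\Psi,\qquad\Psi\circ\iota_3=-(r_1r_2)^{2-3\beta}\Psi .
\end{equation}

\emph{Step 2: the quotient $\Psi/\sqrt\Delta$ is a polynomial.} By \eqref{Psi}, the rational function $\Psi$ is M\"obius invariant. By Lemma~\ref{res}, $\Psi/(t_1t_2t_3)^{3\beta-2}$ is a polynomial divided by $U^{6\beta-4}$. Its polar divisor in $(\mathbb P^1)^6$ is invariant, so it is regular wherever $u_j\ne v_j$ for all $j$.

The map $(u,v)\mapsto(z-u)(z-v)/(v-u)$ identifies ordered pairs of distinct points with quadratic polynomials in $z$ of discriminant $1$. On these polynomials, $\mathrm{PGL}_2(\C)$ acts as $\mathrm{SO}_3(\C)$. Let $p_1,p_2,p_3$ be the polynomials of the three links. By the first fundamental theorem for $\mathrm{SO}_3$ \cite{Weyl}, an invariant regular function of them has the form $X+Y\det(p_1,p_2,p_3)$, where $X$ and $Y$ are polynomials in their inner products. The involution $\iota$ sends each $p_j$ to $-p_j$. So by \eqref{Psisym}, we may take $X=0$ for our function.

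The inner product of $p_j$ and $p_k$ is $-(1+r_l)/(1-r_l)$, and the Gram determinant is $-4\Delta/(t_1t_2t_3)^2$. So on the connected set $\XX_6$, $\det(p_1,p_2,p_3)$ is a constant multiple of $\sqrt\Delta/(t_1t_2t_3)$. It follows that $\Psi=\tilde P\sqrt\Delta$ there, for some Laurent polynomial $\tilde P$ in $t_1,t_2,t_3$. The three cross-ratios are independent, so by analyticity
\begin{equation}\label{Ptilde}
\tilde P=\Delta^{-1/2}\big(C_\beta\,\sigma^{2\beta-1}F^\Nb+Q\big)\quad\text{on }[0,1)^3 .
\end{equation}
Since $F^\Nb$ is bounded, the right side is bounded near each interior point of a face $\{r_j=1\}$. Hence $\tilde P$ contains no negative power of any $t_j$, and it is a polynomial in $r$.

\emph{Step 3: $\tilde P=P$.} By \eqref{Ptilde}, $\tilde P$ and $Q/\sqrt\Delta$ agree modulo $\sigma^{2\beta-1}$. It remains to show that no monomial of $\tilde P$ is divisible by $\sigma^{2\beta-1}$.

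By \eqref{Ptilde} and Lemma~\ref{E}, all exponents of $\tilde P$ lie in $\mathcal C$. We have $\Delta(1/r_1,1/r_2,r_3)=(r_1r_2)^{-2}\Delta$. Squaring the second identity in \eqref{Psisym} therefore shows that
\[
(r_1r_2)^{3\beta-3}\tilde P(1/r_1,1/r_2,r_3)=\pm\tilde P .
\]
So if $\n$ is an exponent of $\tilde P$, then so is $(3\beta-3-n_1,3\beta-3-n_2,n_3)$. If all $n_j\ge2\beta-1$, the first two entries of this triple have sum at most $2\beta-4<n_3$, and the triple is not in $\mathcal C$. This contradiction gives $\tilde P=P$, and \eqref{Ptilde} is the asserted formula.
\end{proof}

\end{document}
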